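\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathcal D}
\newcommand{\UU}{\mathrm U}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\RT}{\mathrm{RT}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gal}{\operatorname{Gal}}

\begin{document}

\title[Canonical singularities of unitary Shimura varieties]{A short proof that unitary Shimura varieties have canonical singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

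\begin{abstract}
Let $E$ be an imaginary quadratic field with $w$ units.
Horinaga and Maeda showed, with computer assistance, that unitary Shimura varieties of signature $(p,q)$ over $E$ have toroidal compactifications with canonical singularities when $w\le p\le q$ and $(p,q)\ne(2,2),(2,3)$.
We give a short proof that needs no enumeration, treats all fields at once, and applies to every regular fan.
As an application, we recover their theorem on the Kodaira dimension.
The same method proves their bound $n\ge6$ for $\mathrm O^+(2,n)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be an arithmetic group acting on a Hermitian symmetric domain $\DD$.
The birational type of $\Gamma\backslash\DD$ is usually studied on the toroidal compactifications of Ash, Mumford, Rapoport, and Tai \cite{AMRT}, where modular forms give rise to pluricanonical forms.
For neat $\Gamma$ these compactifications can be chosen smooth.
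In general they have quotient singularities, and one wants these to be canonical, so that the forms extend to a resolution.

Results of this kind are due to Tai \cite{Tai} for Siegel modular varieties, to Gritsenko--Hulek--Sankaran \cite{GHS} and Ma \cite{Ma} for orthogonal ones, to Behrens \cite{Beh} for ball quotients, and to Horinaga--Maeda \cite{HMa} for $\UU(p,q)$ with $p,q\ge2$.
The usual method splits an element of finite order into cyclotomic blocks and bounds the contribution of each block to the Reid--Shepherd-Barron--Tai sum.
For $\UU(p,q)$ the blocks depend on the field, and each can be divided in many ways between the positive and negative subspaces.
In \cite{HMa} this leads to totient estimates, tables of exceptional factors, a case analysis of pairs of factors, and five computer algorithms.

Our aim is to prove their theorem without decomposing into blocks.
If the sum is less than one, all eigenvalues cluster around one of them.
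Galois conjugation forces that eigenvalue into the ground field, and the determinant then forces the others to equal it.
This argument does not use the Hermitian form.
It therefore applies on the whole Grassmannian, which lets us treat the boundary without coordinates.

\section{Main results}

\subsection{Shimura varieties}
Fix an imaginary quadratic field $E\subset\CC$ of discriminant $-D$, and put $w=\#\OO_E^\times$.
Let $L$ be a Hermitian $\OO_E$-lattice of signature $(p,q)$ with $2\le p\le q$.
Write $N=p+q$, $V=L\otimes_{\OO_E}E$, $V_\CC=V\otimes_E\CC$, and $G=\UU(V)$.
The negative definite $q$-planes in $V_\CC$ form an open subset $\DD$ of the Grassmannian $\mathrm{Gr}=\mathrm{Gr}(q,V_\CC)$.
For an arithmetic subgroup $\Gamma\subset\UU(L)$, put $\Sh^0(\Gamma)=\Gamma\backslash\DD$.
Every Shimura variety $\Sh_K(G,\DD)$ is a finite disjoint union of such quotients, for various lattices in $V$.

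Scalars act trivially on $\DD$, so we replace $\Gamma$ by $\OO_E^\times\Gamma$ and assume throughout that $\OO_E^\times\subset\Gamma$.
As in \cite[Section 6.1]{HMa}, regularity of a fan refers to the translation lattices of this group.

\subsection{Singularities of unitary Shimura varieties}
The main theorem is the following.

\begin{thm}[Theorems \ref{thm:interior}, \ref{thm:boundary}]\label{main}
Assume that $p\ge w$ and $(p,q)\ne(2,2),(2,3)$.
For every regular $\Gamma$-admissible fan $\Sigma$, the toroidal compactification $\overline{\Sh^0(\Gamma)}^{\Sigma}$ has at worst canonical singularities.
Hence every $\Sh_K(G,\DD)$ has a toroidal compactification with at worst canonical singularities.
\end{thm}

Regular admissible fans exist and can be chosen projective \cite{AMRT}, and barycentric subdivision makes them inversion-free.
Thus Theorem \ref{main} contains \cite[Theorem 2.2]{HMa}, which is stated for regular inversion-free fans.

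The proof occupies Sections \ref{sec:RT}--\ref{sec:boundary}.
Its only inputs are the Reid--Shepherd-Barron--Tai criterion and the construction of toroidal compactifications.
The main new step is Proposition \ref{prop:key}.
The use of Galois conjugates in such estimates is classical; see \cite{Tai,GHS,KL}.
The plan of comparing the boundary with the interior is that of \cite[Lemma 6.3]{HMa}, and it is used for other domains in \cite{HMb}.
The treatment of permuted rays cycle by cycle follows \cite[Appendix]{Ma}.

\subsection{Kodaira dimension}
Define $B(E)$ and an auxiliary weight $k_E$ as follows.
\[
\begin{array}{c|ccccc}
D&3&4&7&8,11,15,23&\text{otherwise}\\ \hline
B(E)&25&17&13&9&5\\
k_E&9&7&7&5&3
\end{array}
\]

\begin{thm}[{cf.\ \cite[Theorem 2.3]{HMa}}]\label{main:kod}
Under the assumptions of Theorem \ref{main}, suppose that $N\equiv1\pmod w$ and $N\ge B(E)$.
Then $\Sh^0(\Gamma)$ is of general type.
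\end{thm}

For this application we keep the strategy of \cite{HMY,HMa}, which obtains a cusp form of weight $N-1$ from Arthur's multiplicity formula.
Our version needs no condition on the Fourier coefficients of the auxiliary newforms, and one explicit pairing replaces the case-by-case partitions.
Like the original, it inherits the dependence of the multiplicity formula on the twisted weighted fundamental lemma; see \cite[Introduction]{CZ}.
The other two theorems of this section do not use that formula.

\subsection{Orthogonal modular varieties}

\begin{thm}[{cf.\ \cite[Theorem 2.5]{HMa}}]\label{main:orth}
Let $M$ be a lattice of signature $(2,n)$ with $n\ge6$, let $\DD_M$ be its domain, and let $\Gamma\subset\mathrm O^+(M)$ have finite index.
Every toroidal compactification of $\Gamma\backslash\DD_M$ whose fan is regular for $\pm\Gamma$ has at worst canonical singularities.
\end{thm}

\section{The Reid--Shepherd-Barron--Tai sum}\label{sec:RT}

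Write $e(t)=\exp(2\pi\sqrt{-1}\,t)$.
Let $\{t\}$ be the fractional part of $t$, and $\|t\|$ its distance to $\Z$.
If $g$ is a linear automorphism of a complex vector space $A$ whose eigenvalues $e(t_1),\dots,e(t_n)$ are roots of unity, put
\[
\RT(g,A)=\{t_1\}+\dots+\{t_n\}.
\]
We do not require $g$ to be diagonalizable.
The sum is additive in $g$-equivariant short exact sequences.

\begin{thm}[\cite{Rei,Tai}]\label{thm:RST}
Let $H\subset\GL(A)$ be finite.
If $\RT(h,A)\ge1$ for all $1\ne h\in H$, then $A/H$ has canonical singularities.
\end{thm}

The usual statement also assumes that $H$ has no quasi-reflections.
This is automatic here, since a quasi-reflection has sum less than one.
A finite group acting on a complex manifold can be linearized at a fixed point, so we apply the criterion to stabilizers acting on tangent spaces.

\section{An estimate for roots of unity}

\begin{lem}\label{lem:far}
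For every $d\ge2$ there is a primitive $d$-th root of unity $e(t)$ with
\[
\|t\|\ge\max\Bigl\{\frac16,\ \frac12-\frac2d\Bigr\}.
\]
\end{lem}

\begin{proof}
Take $t=a/d$, where $a=(d-1)/2$ if $d$ is odd, $a=d/2-1$ if $4\mid d$, and $a=d/2-2$ otherwise.
\end{proof}

The group $\Gal(\overline\Q/\Q)$ is generated by $\Gal(\overline\Q/E)$ and complex conjugation.
This has the following consequence.
\begin{itemize}
\item[$(*)$] If a set of roots of unity is stable under $\Gal(\overline\Q/E)$ and inversion, and contains one element of order $d$, then it contains all elements of order $d$.
\end{itemize}

\begin{prop}\label{prop:key}
Let $w\le p\le q$ and $N=p+q\ge6$.
Let $f\in E[T]$ be monic of degree $N$, and suppose that its roots $e(x_1),\dots,e(x_p),e(y_1),\dots,e(y_q)$ are roots of unity.
If
\[
R:=\sum_{i=1}^p\sum_{j=1}^q\{x_i-y_j\}<1,
\]
then all roots of $f$ are equal.
\end{prop}

\begin{proof}
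\emph{Step 1: the roots cluster around one of them.}
Put $r_{ij}=\{x_i-y_j\}$.
Changing the exponents by integers, we arrange that $r_{ij}=x_i-y_j$ whenever $i=1$ or $j=1$.
For $i,j\ge2$, the numbers $r_{ij}+r_{11}$ and $r_{i1}+r_{1j}$ are congruent modulo $\Z$ and lie in $[0,R]$, so they are equal.
Hence $r_{ij}=x_i-y_j$ for all $i,j$.
With $c=\min_ix_i$, we have $x_i\ge c\ge y_j$ and
\begin{equation}\label{eq:R}
R=q\sum_i(x_i-c)+p\sum_j(c-y_j).
\end{equation}
So the multiset $X$ of all $N$ exponents satisfies
\begin{equation}\label{eq:cluster}
\sum_{z\in X}|z-c|\le\frac Rp<\frac1w\le\frac12.
\end{equation}

\emph{Step 2: the root $e(c)$ lies in $E$.}
Let $\ell=\max X-\min X$.
Every ratio $e(t)$ of two roots of $f$ has $\|t\|\le\ell$, and $(*)$ applies to the set of these ratios.
Let $z\in X$ with $z\neq c$.
By \eqref{eq:cluster}, the ratio $e(z-c)$ has order $d\ge2$.
Lemma \ref{lem:far} gives $\ell\ge1/2-2/d$, and therefore
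\[
|z-c|\ge\frac1d\ge\frac12\Bigl(\frac12-\ell\Bigr).
\]
Now delete one largest and one smallest element from $X$.
Together they contribute $\ell$ to \eqref{eq:cluster}, so the other $N-2$ elements contribute less than $1/2-\ell$.
Hence at most one of those differs from $c$.
It follows that $c$ occurs in $X$ at least $N-3\ge3$ times, while every other value occurs at most twice.
Since $\ell<1/2$, distinct values give distinct roots.
Thus $e(c)$ is the only root of $f$ of multiplicity at least three, and it lies in $E$.

\emph{Step 3: the determinant.}
Dividing all roots by $e(c)$, we may assume that $c=0$.
The product of the roots is a root of unity in $E$, so $\sum_{z\in X}z\in\frac1w\Z$.
By \eqref{eq:cluster} this sum is zero.
Put $s=\sum_ix_i=-\sum_jy_j$.
Then \eqref{eq:R} reads $R=Ns$, so
\[
|z|\le s<\frac1N\le\frac16\qquad(z\in X).
\]
Apply $(*)$ to the set consisting of the roots and their inverses.
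By Lemma \ref{lem:far}, every root is $1$.
\end{proof}

\section{Singularities at interior points}

From here to the end of Section \ref{sec:kod} we make the assumptions of Theorem \ref{main}, that is, $p\ge w$ and $N\ge6$.

\begin{cor}\label{cor:gr}
Let $\delta\in\GL(V_\CC)$ fix $W\in\mathrm{Gr}$.
Suppose that its characteristic polynomial lies in $E[T]$ and that its eigenvalues are roots of unity.
If $\RT(\delta,T_W\mathrm{Gr})<1$, then $\delta$ has only one eigenvalue, and this lies in $\OO_E^\times$.
\end{cor}

\begin{proof}
Let $e(x_i)$ and $e(y_j)$ be the eigenvalues on $V_\CC/W$ and on $W$.
The eigenvalues on $T_W\mathrm{Gr}=\Hom(W,V_\CC/W)$ are the $e(x_i-y_j)$, so Proposition \ref{prop:key} applies.
The single eigenvalue is $\operatorname{tr}(\delta)/N\in E$.
\end{proof}

\begin{thm}\label{thm:interior}
The variety $\Sh^0(\Gamma)$ has at worst canonical singularities.
\end{thm}

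\begin{proof}
An element $\gamma\in\Gamma$ fixing $W\in\DD$ has finite order.
If $\RT(\gamma,T_W\DD)<1$, then $\gamma$ is scalar by Corollary \ref{cor:gr}, and acts trivially.
Apply Theorem \ref{thm:RST}.
\end{proof}

\section{Singularities at boundary points}\label{sec:boundary}

\subsection{Toroidal compactifications}\label{sec:toroidal}
A cusp is given by a nonzero totally isotropic subspace $I\subset V$.
Let $\Gamma_I$ be its stabilizer in $\Gamma$, and let $U$ be the center of the unipotent radical of its stabilizer in $G(\R)$.
Then $U$ is a real vector group with lattice $\Upsilon=\Gamma\cap U$, and $\Gamma_I$ acts on both by conjugation.
The complexification $U_\CC\subset\GL(V_\CC)$ acts trivially on the graded pieces of $0\subset I_\CC\subset I_\CC^\perp\subset V_\CC$.
The collection $\Sigma$ provides a $\Gamma_I$-stable fan $\Sigma_I$ in $U$, regular for $\Upsilon$.
We use the following parts of the construction in \cite[Chapter III, Sections 4--6]{AMRT}.

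\begin{enumerate}
\item The open set $\DD(I)=U_\CC\DD\subset\mathrm{Gr}$ is a principal $U_\CC$-bundle over a complex manifold.
Thus $\Upsilon\backslash\DD(I)$ is a torus bundle.
The fan $\Sigma_I$ embeds it in a bundle of smooth toric varieties, on which $\Gamma_I$ acts.
\item The stratum of a cone $\sigma\in\Sigma_I$ is $O_\sigma=\Upsilon U_\sigma\backslash\DD(I)$, where $U_\sigma\subset U_\CC$ is the complex span of $\sigma$.
Locally it is the transversal intersection of the boundary divisors indexed by the rays of $\sigma$.
\item Let $Y_I$ be the interior of the closure of $\Upsilon\backslash\DD$ in the toric bundle.
The group $\Gamma_I/\OO_E^\times\Upsilon$ acts properly discontinuously on $Y_I$.
Near a point over the cusp $I$, the compactification is the quotient of a neighborhood of some $y\in Y_I$ by the finite stabilizer of $y$ in this group.
\end{enumerate}

\subsection{Boundary actions}
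In the next two lemmas, $\gamma\in\Gamma_I$ fixes a point $y\in Y_I$.

\begin{lem}\label{lem:unip}
The eigenvalues of $\gamma$ on $V_\CC$ are roots of unity.
If they all equal $1$, then $\gamma\in\Upsilon$.
\end{lem}

\begin{proof}
By (3), some power $\gamma^k$ with $k\geq1$ lies in the unipotent group $\Upsilon$.
If $\gamma$ is unipotent, then $\log\gamma=\frac1k\log\gamma^k\in\operatorname{Lie}U$, so $\gamma\in\Gamma\cap U$.
\end{proof}

\begin{lem}\label{lem:compare}
There are $\delta\in U_\CC\gamma$ and $W\in\DD(I)$ such that $\delta W=W$ and
\[
\RT(\gamma,T_yY_I)\ge\RT(\delta,T_W\DD(I)).
\]
The elements $\delta$ and $\gamma$ have the same characteristic polynomial on $V_\CC$.
\end{lem}

\begin{proof}
Let $O_\sigma$ be the stratum containing $y$.
Then $\gamma$ preserves $\sigma$ and permutes its rays.
Lift $y$ to $W\in\DD(I)$.
Since $\gamma y=y$, there is $u\in\Upsilon U_\sigma$ such that $\delta=u\gamma$ fixes $W$.
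The elements $\delta$ and $\gamma$ agree on the graded pieces of the flag above, so they have the same characteristic polynomial.

The projection $\DD(I)\to O_\sigma$ intertwines $\delta$ with $\gamma$.
If $\mathcal N$ is the normal space of $O_\sigma$ at $y$, we obtain equivariant exact sequences
\[
0\to U_\sigma\to T_W\DD(I)\to T_yO_\sigma\to0,
\qquad
0\to T_yO_\sigma\to T_yY_I\to\mathcal N\to0.
\]
It remains to show that $\RT(\gamma,\mathcal N)\ge\RT(\delta,U_\sigma)$.

As $U_\CC$ is abelian, $\delta$ acts on $U_\sigma$ as conjugation by $\gamma$.
So it permutes the basis formed by the primitive generators of the rays.
By (2), $\mathcal N$ is a direct sum of lines indexed by the same rays, and $\gamma$ permutes these lines in the same way.
A cycle of length $r$ has characteristic polynomial $T^r-1$ on $U_\sigma$, and $T^r-e(\theta)$ on $\mathcal N$ for some $0\le\theta<1$.
Its contributions are $\sum_{j=0}^{r-1}j/r$ and $\sum_{j=0}^{r-1}(j+\theta)/r$ respectively, and the second is at least the first.
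\end{proof}

\begin{thm}\label{thm:boundary}
Every nontrivial element of $\Gamma_I/\OO_E^\times\Upsilon$ that fixes $y\in Y_I$ has Reid--Shepherd-Barron--Tai sum at least one on $T_yY_I$.
Hence $\overline{\Sh^0(\Gamma)}^\Sigma$ has at worst canonical singularities along its boundary.
\end{thm}

\begin{proof}
Suppose that $\gamma\in\Gamma_I$ fixes $y$ and that $\RT(\gamma,T_yY_I)<1$.
By the two lemmas, Corollary \ref{cor:gr} applies to $\delta$.
So $\gamma$ has a single eigenvalue $\lambda\in\OO_E^\times$.
Then $\lambda^{-1}\gamma\in\Upsilon$ by Lemma \ref{lem:unip}, which proves the first assertion.
The second follows from (3) and Theorem \ref{thm:RST}.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{The Kodaira dimension}\label{sec:kod}

In this section we also assume that $N\equiv1\pmod w$ and $N\ge B(E)$.
Write $N=2m+1$.

\subsection{Arthur's multiplicity formula}
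Let $\psi=\Pi_0\boxplus\dots\boxplus\Pi_r$ be a formal sum of distinct conjugate-orthogonal cuspidal representations of groups $\GL_{n_i}(\A_E)$, with $\sum n_i=N$.
At each place $v$ of $\Q$ it defines a packet of representations of $G(\Q_v)$.
Each member $\pi_v$ carries a character $\eta_v$ of a group $\mathcal S_v$.
This group is trivial if $v$ splits in $E$.
Otherwise it is the free $\Z/2\Z$-module on the distinct conjugate-orthogonal irreducible summands of $\psi_v$.
Let $e_{i,v}\in\mathcal S_v$ be the sum, with multiplicity, of the generators that occur in the parameter of $\Pi_{i,v}$.

\begin{thm}[{\cite{Mok}, \cite[Section 2]{CZ}}]\label{thm:AMF}
Choose $\pi_v$ in the packet of $\psi_v$ for each $v$, unramified for almost all $v$.
Then $\bigotimes_v\pi_v$ occurs in the discrete spectrum of $G$ if and only if $\prod_v\eta_v(e_{i,v})=1$ for every $i$.
\end{thm}

The sign $\eta_v(\sum_ie_{i,v})$ is the local invariant of the Hermitian space $V$, and these invariants have product one.
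So it suffices to check the condition for $i\ge1$.
We need two descriptions of local packets.

\begin{enumerate}
\item[(a)] Let $v$ be finite.
Since $N$ is odd, $G(\Q_v)$ is quasi-split.
If $\psi_v$ is the parameter of a unitary character of the torus of a Borel subgroup, its packet contains every irreducible summand of the corresponding principal series \cite{Mok}.
\item[(b)] Let $\psi_\infty=\bigoplus_j(z/\bar z)^{\lambda_j}$ with integers $\lambda_1>\dots>\lambda_p=\lambda_{p+1}>\dots>\lambda_N$.
Its packet contains the limit of holomorphic discrete series with Harish-Chandra parameter $\lambda$.
Up to a common sign, its character takes the value $(-1)^{j-1}$ on the $j$-th summand for $j\le p$, and $(-1)^j$ for $j>p$ \cite[Section 5]{Ich}.
\end{enumerate}

\subsection{Existence of low weight cusp forms}
Let $\omega_E$ be the quadratic character of $E$, and $h_E$ its class number.

\begin{lem}\label{lem:newform}
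For every odd $k\ge k_E$, the space $S_k(\Gamma_0(D),\omega_E)$ contains a newform without complex multiplication by $E$.
\end{lem}

\begin{proof}
Since $\omega_E$ is primitive, the space has a basis of newforms.
Those with complex multiplication by $E$ come from Hecke characters of conductor one and fixed infinity type, so there are at most $h_E$ of them.
We show that the dimension exceeds $h_E$.
Multiplication by a nonzero element of $M_2(\Gamma_0(D))$ reduces this to $k=k_E$.

Let $t$ be the number of primes dividing $D$, let $\iota=D\prod_{\ell\mid D}(1+1/\ell)$, and let $\nu$ be the number of roots of $x^2+x+1$ modulo $D$.
By \cite{CO}, the dimension is
\[
\frac{k-1}{12}\,\iota-2^{t-1}+\frac{\epsilon_k\nu}3,
\qquad \epsilon_k=1,0,-1\ \text{ for }\ k\equiv0,1,2\pmod3 .
\]
For $D=3,4,7,8,11,15,23$ this gives $2,2,3,3,3,6,7$, while $h_E=1,1,1,1,1,2,3$.

For all other $D$ we have $k=3$.
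The number $\iota-D$ is a sum of $2^t-1$ distinct positive integers, so it is at least $(2^t-1)2^{t-1}\ge6\cdot2^{t-1}-6$.
Hence the dimension is at least $D/6-1$.
Let $n$ be the largest integer with $3n^2<D$.
By reduction theory, every ideal class contains a primitive ideal of norm at most $n$.
If $a$ has $j$ distinct prime factors, there are at most $2^j$ primitive ideals of norm $a$, and $2^j<a$ for $a\ge3$.
For $n\ge4$, summing these bounds gives $h_E\le7+\sum_{a=5}^n(a-1)\le n^2/2-1<D/6-1$.
For $n\le3$ it gives $h_E\le5$, which suffices if $D>36$.
The remaining values $D=19,20,24,31,35$ have $h_E=1,2,2,3,2$, each less than $D/6-1$.
\end{proof}

\begin{lem}\label{lem:pair}
The multiset $\{p-1,\dots,1,0,0,-1,\dots,1-q\}$ splits into a singleton $\{a\}$ and $m$ pairs $\{a+s_i,a+t_i\}$ such that $w\mid s_i+t_i$ and $s_i-t_i\ge k_E-1$.
\end{lem}

\begin{proof}
Set one $0$ aside.
Cut the remaining $N-1=rw$ consecutive integers into $r$ consecutive blocks of length $w$, and put $b=\lfloor r/2\rfloor$.
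For each unordered pair of residues $c\not\equiv-c\pmod w$, match the element of class $c$ in block $j$ with the element of class $-c$ in block $j+b\bmod r$.
Within each of the classes $0$ and $w/2$, any $2b$ consecutive blocks can be matched by $j\leftrightarrow j+b$.

If $r$ is even, only the spare $0$ is left, and we take $a=0$.
If $r$ is odd, we omit the first or the last block when matching these two classes, choosing one at distance at least $b$ from the block containing $0$.
We match its element of class $0$ with the spare $0$, and let $a$ be its element of class $w/2$.

Now $w$ divides $2a$ and the sum of each pair.
The members of a pair are at least $b$ blocks apart and have even difference, so this difference is at least $(b-1)w+2$.
Finally, $N\ge B(E)$ gives $2b\ge k_E-1$ when $w=2$, and $b\ge2$ when $w=4,6$.
In each case $(b-1)w+2\ge k_E-1$.
\end{proof}

The parameter below has the shape introduced in \cite{HMY,HMa}.
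The choice of a local summand with a fixed vector and the argument on connected components appear in \cite[Sections 2 and 3]{HMb}.

\begin{prop}\label{prop:cusp}
There is a nonzero cusp form of weight $N-1$ for $\UU(L)$ whose character is a power of $\det$.
\end{prop}

\begin{proof}
Take $a,s_i,t_i$ from Lemma \ref{lem:pair}, and newforms $f_i$ of weight $s_i-t_i+1$ from Lemma \ref{lem:newform}.
The base change of $f_i$ to $E$ is cuspidal.
It is conjugate-orthogonal, because its Asai $L$-function $\zeta(s)L(s,\mathrm{Sym}^2f_i)$ has a pole at $s=1$.
Since $w\mid s_i+t_i$, there is a Hecke character $\chi_i$ of $E$, unramified at all finite places, with infinite component $(z/\bar z)^{(s_i+t_i)/2}$.
It is trivial on $\A^\times=\Q^\times\R_{>0}\widehat\Z^\times$.
Let $\Pi_i$ be the base change of $f_i$ twisted by $\chi_i$, and put
\[
\psi=\mathbf 1\boxplus\Pi_1\boxplus\dots\boxplus\Pi_m.
\]
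The parameter of $\Pi_{i,\infty}$ is $(z/\bar z)^{s_i}\oplus(z/\bar z)^{t_i}$.
The $\Pi_i$ are distinct, since only one entry of the multiset is repeated.

Let $v$ be finite, and let $K_v$ be the stabilizer of $L_v$.
The local component of $f_i$ is a principal series $\mu\times\mu^{-1}\omega_{E,v}$ with $\mu$ unramified and unitary.
This follows from Deligne's bound if $v\nmid D$, and from \cite[Proposition 2.8]{LW} and \cite[Theorem 4.6.17]{Miy} if $v\mid D$.
Hence $\psi_v$ is the parameter of a principal series induced from a unitary character that is trivial on compact subgroups of the Borel subgroup $B_v$.
This representation has a nonzero $K_v$-fixed vector supported on $B_vK_v$.
Let $\pi_v$ be an irreducible summand with $\pi_v^{K_v}\ne0$.
It lies in the packet by (a).
If $v$ is nonsplit, the parameter of $\Pi_{i,v}$ is $\nu\oplus\nu^{-1}$ with $\nu$ unramified.
Either neither summand is conjugate-orthogonal, or the two are equal.
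In both cases $e_{i,v}=0$ for $i\ge1$.

At infinity, take $\pi_\infty$ from (b), with
\[
\lambda=(p-1,\dots,1,0,0,-1,\dots,1-q)-(a,\dots,a).
\]
Up to a common sign, $\eta_\infty$ takes the value $(-1)^{\lambda_j}$ on the $j$-th summand.
Since $s_i\equiv t_i\pmod2$, we get $\eta_\infty(e_{i,\infty})=1$ for $i\ge1$.
By Theorem \ref{thm:AMF}, $\pi=\bigotimes_v\pi_v$ occurs in the discrete spectrum.
It is cuspidal because $\pi_\infty$ is tempered \cite{Wal}.
The lowest $\UU(p)\times\UU(q)$-type of $\pi_\infty$ has highest weight $\lambda+\rho_n-\rho_c$, so it is $\det^{m-a}\boxtimes\det^{-m-a}$.
A nonzero vector $\varphi\in\pi$ of this type fixed by $K=\prod_vK_v$ is therefore a holomorphic cusp form of weight $2m=N-1$, with a power of $\det$ as character.

It remains to show that $\varphi$ is nonzero on the component $G(\Q)G(\R)K$.
Let $\xi$ run over the characters of the finite group $\UU_1(\Q)\backslash\UU_1(\A_f)/\det K$.
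For $\xi\ne1$, the parameter of $\pi\otimes(\xi\circ\det)$ has as its only one-dimensional summand the character $x\mapsto\xi(x/\bar x)$, which is nontrivial by Hilbert's Theorem 90.
So this twist is not isomorphic to $\pi$, and $(\xi\circ\det)\varphi$ is orthogonal to $\varphi$.
Hence $\sum_\xi(\xi\circ\det)\varphi\ne0$.
By strong approximation for $\mathrm{SU}(V)$, this sum is supported on $G(\Q)G(\R)K$.
\end{proof}

\subsection{An application to the Kodaira dimension}

\begin{proof}[Proof of Theorem \ref{main:kod}]
We use the low weight cusp form argument of \cite{GHS}.
Choose $\Sigma$ regular and projective, and let $F$ be the form of Proposition \ref{prop:cusp}.
It is invariant under each $\Upsilon$, since $\det$ is trivial there.
Being cuspidal, it vanishes along every boundary divisor of every $Y_I$.

Let $w\mid n$.
A modular form of weight $nN$ for $\Gamma$ defines an invariant $n$-canonical form on $\DD$, with poles of order at most $n$ along these divisors \cite[Chapter IV, Section 1]{AMRT}.
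So for every modular form $F'$ of weight $n$, the product $F^nF'$ defines an $n$-canonical form that is regular on all $Y_I$.
By the proof of Theorem \ref{main}, the stabilizers contain no quasi-reflections and the quotients are canonical.
The form therefore descends to the compactification and extends to a resolution.
For sufficiently divisible $n$, the dimension of the space of such $F'$ grows like $n^{pq}$ \cite{BB}.
Thus the Kodaira dimension is $pq$.
\end{proof}

\section{Remarks on the case of \texorpdfstring{$\mathrm O^+(2,n)$}{O(2,n)}}

The following lemma takes the place of Proposition \ref{prop:key}.

\begin{lem}\label{lem:orth}
Let $n\ge6$, and suppose that the roots $e(a),e(-a),e(y_1),\dots,e(y_n)$ of $f\in\Q[T]$ are roots of unity.
If $\sum_j\{a+y_j\}<1$, then every root is $\pm1$.
\end{lem}

\begin{proof}
After negating all roots if necessary, we may take $0\le a<1/2$.
The nonreal $e(y_j)$ come in pairs $e(\pm y)$ with $0<y<1/2$.
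Such a pair contributes $2a$ if $y\le a$, and $2a+1$ otherwise, so $y\le a$.
Each real $e(y_j)$ contributes at least $a$.
Hence $na<1$, and every root $e(t)\ne-1$ has $\|t\|\le a<1/6$.
These roots form a set stable under $\Gal(\overline\Q/\Q)$, so they equal $1$ by Lemma \ref{lem:far}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:orth}]
We may assume that $-1\in\Gamma$.
Section \ref{sec:toroidal} and the proofs of Lemmas \ref{lem:unip} and \ref{lem:compare} apply with $\{\pm1\}$ in place of $\OO_E^\times$, and with the quadric of isotropic lines $W\subset M_\CC$ in place of $\mathrm{Gr}$.
We include interior points by allowing $I=0$, so that $U=1$ and $Y_I=\DD_M$.

Let $\gamma$ fix $y$, put $A=T_yY_I$, and suppose that $\RT(\gamma,A)<1$.
The element $\delta\in\mathrm O(M_\CC)$ of Lemma \ref{lem:compare} has eigenvalues $e(-a)$ on $W$, $e(a)$ on $M_\CC/W^\perp$, and $e(y_j)$ on $W^\perp/W$.
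The tangent space of the quadric is $\Hom(W,W^\perp/W)$, so Lemma \ref{lem:orth} shows that $\gamma^2$ is unipotent.
By Lemma \ref{lem:unip}, $\gamma^2$ acts trivially on $A$.
Since $\RT(\gamma,A)<1$, the element $\gamma$ acts as the identity or as a reflection of order two.

A finite quotient of $A$ is canonical if the quotients by all cyclic subgroups are; see \cite{Tai} or \cite[Theorem A.11]{CKV}.
So let $H\subset\GL(A)$ be a cyclic subgroup of the image of the stabilizer.
If it has no reflection, Theorem \ref{thm:RST} applies.
Otherwise it has exactly one, say $\rho$.
In suitable eigencoordinates for $H$, the quotient $A'=A/\langle\rho\rangle$ is a vector space with coordinates $z_1^2,z_2,\dots,z_n$.
Each nontrivial class in $H/\langle\rho\rangle$ has a representative $h$ whose first eigenvalue is $e(t)$ with $0\le t<1/2$.
Then $\RT(h,A')=\RT(h,A)+t\ge1$, and Theorem \ref{thm:RST} applies to $A'$.
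\end{proof}

\begin{thebibliography}{AMRT10}

\bibitem[AMRT10]{AMRT} A.~Ash, D.~Mumford, M.~Rapoport, and Y.-S.~Tai, \emph{Smooth compactifications of locally symmetric varieties}, 2nd ed., Cambridge University Press, 2010.

\bibitem[BB66]{BB} W.~L.~Baily and A.~Borel, \emph{Compactification of arithmetic quotients of bounded symmetric domains}, Ann. of Math. \textbf{84} (1966).

\bibitem[Beh12]{Beh} N.~Behrens, \emph{Singularities of ball quotients}, Geom. Dedicata \textbf{159} (2012).

\bibitem[CKV17]{CKV} S.~Casalaina-Martin, J.~L.~Kass, and F.~Viviani, \emph{The singularities and birational geometry of the compactified universal Jacobian}, Algebr. Geom. \textbf{4} (2017); numbering as in arXiv:1408.3494.

\bibitem[CZ25]{CZ} R.~Chen and J.~Zou, \emph{Arthur's multiplicity formula for even orthogonal and unitary groups}, J. Eur. Math. Soc. \textbf{27} (2025), 4769--4843.

\bibitem[CO77]{CO} H.~Cohen and J.~Oesterl\'e, \emph{Dimensions des espaces de formes modulaires}, Modular functions of one variable VI, Lecture Notes in Math. 627, Springer, 1977.

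\bibitem[GHS07]{GHS} V.~Gritsenko, K.~Hulek, and G.~K.~Sankaran, \emph{The Kodaira dimension of the moduli of K3 surfaces}, Invent. Math. \textbf{169} (2007).

\bibitem[HM26a]{HMa} S.~Horinaga and Y.~Maeda, \emph{On the singularities and the Kodaira dimension of unitary Shimura varieties}, arXiv:2609.18146.

\bibitem[HM26b]{HMb} S.~Horinaga and Y.~Maeda, \emph{The Kodaira dimension of modular varieties of tube type}, arXiv:2611.41633.

\bibitem[HMY25]{HMY} S.~Horinaga, Y.~Maeda, and T.~Yamauchi, \emph{The Kodaira dimension of even-dimensional ball quotients}, arXiv:2507.22203.

\bibitem[Ich22]{Ich} A.~Ichino, \emph{Theta lifting for tempered representations of real unitary groups}, Adv. Math. \textbf{398} (2022); arXiv:2008.06174.

\bibitem[KL09]{KL} J.~Koll\'ar and M.~Larsen, \emph{Quotients of Calabi--Yau varieties}, Algebra, arithmetic, and geometry II, Progr. Math. 270, Birkh\"auser, 2009.

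\bibitem[LW12]{LW} D.~Loeffler and J.~Weinstein, \emph{On the computation of local components of a newform}, Math. Comp. \textbf{81} (2012).

\bibitem[Ma18]{Ma} S.~Ma, \emph{On the Kodaira dimension of orthogonal modular varieties}, Invent. Math. \textbf{212} (2018).

\bibitem[Miy89]{Miy} T.~Miyake, \emph{Modular forms}, Springer, 1989.

\bibitem[Mok15]{Mok} C.~P.~Mok, \emph{Endoscopic classification of representations of quasi-split unitary groups}, Mem. Amer. Math. Soc. \textbf{235} (2015).

\bibitem[Rei87]{Rei} M.~Reid, \emph{Young person's guide to canonical singularities}, Algebraic geometry, Bowdoin 1985, Proc. Sympos. Pure Math. 46, Amer. Math. Soc., 1987.

\bibitem[Tai82]{Tai} Y.-S.~Tai, \emph{On the Kodaira dimension of the moduli space of abelian varieties}, Invent. Math. \textbf{68} (1982).

\bibitem[Wal84]{Wal} N.~R.~Wallach, \emph{On the constant term of a square integrable automorphic form}, Operator algebras and group representations II, Pitman, 1984.

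\end{thebibliography}

\end{document}
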